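\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\D}{\mathcal{D}_R}

\begin{document}
\title[Symmetrization for Hardy-Rellich inequalities]{Symmetrization for Hardy-Rellich inequalities: characterization of the weights, optimal constants and higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the radial weights $V$ for which the inequality $\int V|\Delta u|^2\ge\int W|\nabla u|^2$ reduces to radial functions for every radial potential $W$. This answers a question of Ghoussoub and Moradifam in the form that is uniform in $W$, and replaces a sufficient condition of Do, Lam and Lu by a necessary and sufficient one. The reduction is equivalent to a second order P\'olya-Szeg\H{o} inequality, whose optimal constant we compute for all power weights in all dimensions $N\ge2$. We also find the optimal constant in the reduction for the polyharmonic energy of any order $n\ge 2$. It equals $1$ exactly when $2n-N\notin\{0,1\}\cup\{2,6,10,\dots\}$.
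\end{abstract}
\maketitle

\section{Introduction}

The Hardy inequality
\[
\int_{\R^N}|\nabla u|^2dx\ge\frac{(N-2)^2}{4}\int_{\R^N}\frac{|u|^2}{|x|^2}dx,\qquad u\in C_0^\infty(\R^N\setminus\{0\}),
\]
only needs to be checked on radial functions. The same is true of every first order inequality of this kind with radial weights, see \cite{DuyLL}. The radial problem is governed by an ordinary differential equation. Following Ghoussoub and Moradifam \cite{GM}, we call $(V,W)$ a \emph{$d$-dimensional Bessel pair} on $(0,R)$ if $(r^{d-1}V\varphi')'+r^{d-1}W\varphi=0$ has a positive solution there.

This paper is about the Hardy-Rellich inequality
\begin{equation}\label{HR}
\int_{B_R}V(|x|)|\Delta u|^2dx\ge\int_{B_R}W(|x|)|\nabla u|^2dx .
\end{equation}
Throughout, $N\ge2$, $0<R\le\infty$, the functions $V\ge0$ and $W$ are smooth on $(0,R)$, and $W$ may change sign. Here radial functions no longer decide the matter. For $V=1$ and $W=c/r^2$, the best radial constant is $N^2/4$. It is the best constant for all functions when $N\ge5$, but for $N=4,3,2$ the best constants are $3$, $25/36$ and $0$ \cite{TZ,Bec,GM}.

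Ghoussoub and Moradifam \cite{GM} obtained \eqref{HR} from a Bessel pair and a pointwise condition on both weights. They asked when the validity of \eqref{HR} for radial functions implies its validity in general (\cite[Open problem 6]{GM1}, as formulated in \cite{DLL}). The closest result to ours is the following partial answer.

\begin{theorem}[Do-Lam-Lu {\cite[Theorem 1.4]{DLL}}]\label{TDLL}
Let $(V,W+NV'/r)$ be an $(N+2)$-dimensional Bessel pair on $(0,R)$, and assume that
\begin{equation}\label{Con}
H_V:=V''-3\frac{V'}{r}-(N-5)\frac{V}{r^2}\le0\quad\text{on }(0,R).
\end{equation}
Then \eqref{HR} holds for all $u\in C_0^\infty(B_R\setminus\{0\})$.
\end{theorem}

Under \eqref{Con}, and in particular for $V=1$ and $N\ge5$, the same authors state a symmetrization principle: \eqref{HR} holds for all functions as soon as it holds for radial ones \cite[Theorems 1.9 and 1.11]{DLL}. They also give a version with an integral condition on both $V$ and $W$. Our aim is to determine exactly which $V$ obey this principle, and to measure the loss when it fails.

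Let $\D$ be the space of real functions in $C_0^\infty(B_R)$ that are constant near the origin. We call $W$ \emph{admissible} for $V$ if \eqref{HR} holds for all radial $u\in\D$. The Bessel pair hypothesis of Theorem \ref{TDLL} implies admissibility, and is equivalent to it when $V>0$ (Lemma \ref{LB}). Proposition \ref{Pclass} below explains why $\D$ is the right class. We define $\kappa(V)$ as the largest $\kappa\in[0,1]$ such that
\[
\int_{B_R}V|\Delta u|^2dx\ge\kappa\int_{B_R}W|\nabla u|^2dx\quad\text{for all admissible $W$ and all }u\in\D .
\]
Thus the symmetrization principle is the statement $\kappa(V)=1$.

For $u\in\D$, let $u^\#$ be the radial function
\[
u^\#(x)=\int_{|x|}^R\Big(\int_{\Sp}|\nabla u(r\sigma)|^2d\sigma\Big)^{1/2}dr,
\]
where $d\sigma$ is the normalized measure on the sphere. We write
\[
c_k=k(k+N-2),\qquad t=\log r\in I=(-\infty,\log R),\qquad a(t)=r^{N-4}V(r),
\]
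and dots denote derivatives in $t$. Our main result is the following.

\begin{theorem}[Characterization of the weights]\label{T1}
The number $\kappa(V)$ is the largest $\kappa\in[0,1]$ for which
\begin{equation}\label{PS}
\int_{B_R}V|\Delta u|^2dx\ge\kappa\int_{B_R}V|\Delta u^\#|^2dx\quad\text{for all }u\in\D .
\end{equation}
Moreover, $\kappa(V)=1$ if and only if
\begin{equation}\label{Crit}
\int_I a\,\frac{(f\ddot f-2\dot f^2-c_kf^2)^2}{\dot f^2+c_kf^2}\,dt\ge\int_I a\,\big(2\dot f+(N-2)f\big)^2dt
\end{equation}
for all $k\ge1$ and $f\in C_0^\infty(I)$. The quotient is taken to be $0$ where its denominator vanishes. If $V>0$, then \eqref{Crit} is automatic for every $k$ with $c_k\ge\sup\,(rV'/V-2)^2$.
\end{theorem}

Condition \eqref{Crit} involves neither $W$ nor any derivative of $V$. It is linear in $V$, so the weights with $\kappa(V)=1$ form a convex cone. It is not quadratic in $f$, and we do not know an ordinary differential equation that tests it in general. There is such a test for a stronger principle, in which the radial and tangential derivatives carry different potentials.

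\begin{theorem}\label{T2}
The following are equivalent, and they imply $\kappa(V)=1$.
\begin{enumerate}
\item For all admissible $W_1,W_2$ and all $u\in\D$,
\[
\int_{B_R}V|\Delta u|^2dx\ge\int_{B_R}W_1|\partial_ru|^2dx+\int_{B_R}W_2\big(|\nabla u|^2-|\partial_ru|^2\big)dx .
\]
\item $\int_0^Rr^{N-3}\big(V|f'|^2-H_Vf^2\big)dr\ge0$ for all $f\in C_0^\infty(0,R)$.
\end{enumerate}
For $V>0$, condition (2) says that $(V,H_V)$ is an $(N-2)$-dimensional Bessel pair.
\end{theorem}

Since \eqref{Con} implies (2), this contains Theorem \ref{TDLL}. The quadratic form in (2) appears in the proof of that theorem in \cite{DLL}, where its gradient term is discarded.

For power weights we can compute $\kappa$ in all cases. Put
\[
\alpha_\pm=\frac{N+4\pm2\sqrt{N^2-N+1}}{3}.
\]

\begin{theorem}[Power weights]\label{T3}
Let $\alpha\in\R$ and $b=\frac{N+\alpha-4}{2}$. For every $R$,
\begin{equation}\label{kalpha}
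\kappa(r^\alpha)=\min\left\{1,\ \min_{k\ge1}\frac{(k+b)^2\big(k+\frac{N-\alpha}{2}\big)^2}{\big(\frac{N-\alpha}{2}\big)^2(b^2+c_k)}\right\},
\end{equation}
with the value $1$ if $\alpha=N$. In particular, $\kappa(r^\alpha)=1$ if and only if $\alpha_-\le\alpha\le\alpha_+$. For $V=1$ the value of $\kappa$ is $0$, $\frac{25}{81}$, $\frac34$ when $N=2,3,4$, and $1$ when $N\ge5$.
\end{theorem}

\begin{remark}
For $V=r^\alpha$, condition \eqref{Con} reads $|\alpha-2|\le\sqrt{N-1}$, whereas $[\alpha_-,\alpha_+]$ is approximately $[-N/3,N]$ for large $N$. For the single potential $W=cr^{\alpha-2}$, the best constant and the range $[\alpha_-,\alpha_+]$ are known. See \cite{TZ,Bec,GM}, and \cite{BC,HY} for the history and for refinements. What Theorem \ref{T3} adds is that no other potential is worse, so the known ratio of the full to the radial constant is valid for every admissible $W$.
\end{remark}

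The criterion \eqref{Crit} can also be used for weights that are not powers.

\begin{corollary}\label{C1}
\begin{enumerate}
\item Let $R=\infty$ and $V>0$, and let $\theta=rV'/V$ be bounded and nonincreasing. Then $\kappa(V)=1$ if and only if $\alpha_-\le\theta\le\alpha_+$ on $(0,\infty)$.
\item Let $\alpha_-\le\alpha\le\alpha_+$ and $b=\frac{N+\alpha-4}2$. If
\[
r^\alpha\le V\le Kr^\alpha,\qquad K=\min\Big\{\frac54,\ \frac{b^2+N-1}{(\alpha-2)^2}\Big\},
\]
where $K=\frac54$ for $\alpha=2$, then $\kappa(V)=1$.
\end{enumerate}
\end{corollary}

For example, the principle holds for every smooth $V$ with $1\le V\le\frac{17}{16}$ if $N=5$, and with $1\le V\le\frac54$ if $N\ge6$, however fast $V$ oscillates. Some of these weights violate condition (2) of Theorem \ref{T2}, and hence \eqref{Con}; see Remark \ref{Rosc}.

We next turn to higher orders. Let $\nabla^n$ denote $\Delta^{n/2}$ for even $n$ and $\nabla\Delta^{(n-1)/2}$ for odd $n$. Let $\kappa_{n,N}$ be the largest $\kappa\in[0,1]$ with the following property: whenever a smooth $W$ satisfies
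\begin{equation}\label{HRn}
\int_{B_R}|\nabla^nu|^2dx\ge\int_{B_R}W(|x|)|\nabla u|^2dx
\end{equation}
for all radial $u\in\D$, the same inequality with $\kappa W$ holds for all $u\in\D$.

\begin{theorem}[Higher order symmetrization principle]\label{T4}
Let $n\ge2$, $N\ge2$ and $b=\frac N2-n$. For every $R$:
\begin{enumerate}
\item if $2n-N\in\{0,1\}$, then
\[
\kappa_{n,N}=\frac{(b+1)^2}{b^2+N-1}\prod_{j=1}^{n-1}\Big(\frac{b+2j+1}{b+2j}\Big)^2\in(0,1);
\]
\item if $2n-N\in\{2,6,10,\dots\}$, then $\kappa_{n,N}=0$;
\item in all other cases, $\kappa_{n,N}=1$.
\end{enumerate}
\end{theorem}

So the principle holds for $N\ge2n+1$, which extends the threshold $N\ge5$ of the case $n=2$. For $n\ge3$ it also holds in some low dimensions. For $n=3$ it fails only for $N=4,5,6$, where the constants are $0$, $\frac{225}{833}$, $\frac{45}{64}$. Polyharmonic inequalities with power potentials have been much studied \cite{Yaf,TZ,HY}, but we know of no such reduction for an arbitrary $W$.

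Finally, the radial hypothesis in \cite[Theorems 1.9 and 1.11]{DLL} is imposed only on $C_0^\infty(B_R\setminus\{0\})$. This usually makes no difference, but it can.

\begin{proposition}\label{Pclass}
\begin{enumerate}
\item Suppose that $V+r^2\max\{-W,0\}=O(r^{4-N})$ as $r\to0$, or that $R=\infty$ and this holds as $r\to\infty$. If \eqref{HR} holds for all radial $u\in C_0^\infty(B_R\setminus\{0\})$, then $W$ is admissible.
\item Let $V=1$. For every $N\ge2$ and every $R$, there is a smooth $W$ such that \eqref{HR} holds for all radial $u\in C_0^\infty(B_R\setminus\{0\})$ but fails for some $u\in C_0^\infty(B_R\setminus\{0\})$.
\end{enumerate}
\end{proposition}

By (2), those two theorems, as stated in the arXiv version of October 2023, need an additional hypothesis, such as the one in (1). Their proof applies the radial inequality to a derivative whose integral need not vanish. Theorem \ref{TDLL} is not affected. Our example rests on the nonradial buckling of a thin annulus, which was studied in the plane by Buoso and Parini \cite{BP}.

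Section 2 contains the spherical harmonics decomposition and the basic lemmas. The proofs of the results above are in Section 3.

\section{Spherical Harmonics Decomposition}

We use the Emden-Fowler variable $t$, as in \cite{CM,BC}. Integrals in $x$ are divided by $|\Sp|$ from now on, and integrals in $t$ are over $I$ unless stated otherwise. Put
\[
m=N-2,\qquad w(t)=r^{N-2}W(r),\qquad q(g)=\int a(\dot g+mg)^2dt .
\]

Expand $u\in\D$ in an orthonormal basis of spherical harmonics. The radial component belongs to $\D$. Every other component has the form $f(t)Y(\sigma)$, with $f\in C_0^\infty(I)$ and $Y$ of degree $k\ge1$. By Parseval's identity, all the quadratic forms in $u$ that occur in \eqref{HR}, \eqref{HRn} and Theorem \ref{T2} are the sums of their values on the components. For $u=fY$ and $c=c_k$,
\begin{equation}\label{modes}
\int_{B_R}V|\Delta u|^2dx=\int a(\ddot f+m\dot f-cf)^2dt,\qquad
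\int_{B_R}W|\nabla u|^2dx=\int w(\dot f^2+cf^2)\,dt .
\end{equation}
As $u=f(t)$ runs through the radial functions in $\D$, the function $g=\dot f$ runs through $C_0^\infty(I)$. Hence $W$ is admissible if and only if
\begin{equation}\label{adm}
q(g)\ge\int wg^2dt\quad\text{for all }g\in C_0^\infty(I).
\end{equation}
By mollification, \eqref{adm} extends to Lipschitz $g$ with compact support in $I$. Radial functions in $C_0^\infty(B_R\setminus\{0\})$ correspond only to those $g$ with $\int g\,dt=0$.

We recall a classical fact about smooth $p\ge0$ and $v$ on an open interval. If $(p\dot\phi)^{\displaystyle\cdot}+v\phi=0$ has a positive solution, then for every test function $G$,
\begin{equation}\label{GS}
\int(p\dot G^2-vG^2)\,dt=\int p\phi^2\Big|\frac{d}{dt}\frac G\phi\Big|^2dt\ge0 .
\end{equation}
Conversely, if $p>0$ and the left side is nonnegative for all test functions, then a positive solution exists \cite[Chapter XI, \S6]{Har}.

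\begin{lemma}\label{LB}
If $(V,W+NV'/r)$ is an $(N+2)$-dimensional Bessel pair, then $W$ is admissible. The converse holds when $V>0$.
\end{lemma}

\begin{proof}
With $G=e^{mt}g$ and $p=e^{-2mt}a$, condition \eqref{adm} becomes $\int(p\dot G^2-e^{-2mt}wG^2)\,dt\ge0$. In the variable $r$, the associated equation is $(r^{1-N}V\phi')'+r^{1-N}W\phi=0$. The substitution $\phi=r^N\varphi$ turns it into the equation of the Bessel pair.
\end{proof}

The next lemma recovers the radial energy from the admissible potentials.

\begin{lemma}\label{LD}
Let $g$ be Lipschitz with compact support in $I$, and let $g^2$ be smooth. Then $q(g)=\sup\int wg^2dt$, where the supremum is over all admissible $W$.
\end{lemma}

\begin{proof}
The supremum is at most $q(g)$ by \eqref{adm}. With $G$ and $p$ as above, put
\[
\phi=\sqrt{G^2+\varepsilon^2},\qquad w_\varepsilon=-e^{2mt}\,\frac{(p\dot\phi)^{\displaystyle\cdot}}{\phi}.
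\]
Then $w_\varepsilon\in C_0^\infty(I)$, and the corresponding potential is admissible by \eqref{GS}. Since $G^2/\phi=\phi-\varepsilon^2/\phi$, integration by parts gives
\[
\int w_\varepsilon g^2dt=\int p\dot\phi^2\Big(1+\frac{\varepsilon^2}{\phi^2}\Big)dt\ge\int p\dot G^2\frac{G^2}{G^2+\varepsilon^2}\,dt .
\]
As $\varepsilon\to0$, the last integral tends to $\int p\dot G^2dt=q(g)$, because $\dot G=0$ almost everywhere on $\{G=0\}$.
\end{proof}

For $c>0$ and $f\in C_0^\infty(I)$, set $\rho=(\dot f^2+cf^2)^{1/2}$ and $X=f\ddot f-2\dot f^2-cf^2$, and define
\begin{align*}
J_c(f)&=\int a\Big[\frac{X^2}{\rho^2}-(2\dot f+mf)^2\Big]dt,\\
E_c(f)&=\int\Big[a\dot f^2+\big((c-m^2)a+2m\dot a-\ddot a\big)f^2\Big]dt .
\end{align*}

\begin{lemma}\label{LI}
We have
\begin{align}
\int a(\ddot f+m\dot f-cf)^2dt&=q(\rho)+cJ_c(f),\label{id1}\\
\int a(\ddot f+m\dot f-cf)^2dt&=q(\dot f)+cq(f)+cE_c(f),\label{id2}\\
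\int a\frac{X^2}{\rho^2}\,dt&\ge\int\big[5a\dot f^2+(ca-\ddot a)f^2\big]dt .\label{id3}
\end{align}
In particular, $J_c(f)\ge E_c(f)$.
\end{lemma}

\begin{proof}
Let $Z=\ddot f+cf$, so that $\rho\dot\rho=\dot fZ$ and $X=fZ-2\rho^2$. Where $\rho>0$,
\begin{align*}
(\ddot f+m\dot f-cf)^2-(\dot\rho+m\rho)^2
&=(Z+m\dot f-2cf)^2-\Big(\frac{\dot fZ}{\rho}+m\rho\Big)^2\\
&=c\Big[\frac{f^2Z^2}{\rho^2}-4fZ+4cf^2-4mf\dot f-m^2f^2\Big]\\
&=c\Big[\frac{X^2}{\rho^2}-(2\dot f+mf)^2\Big].
\end{align*}
On $\{\rho=0\}$, the functions $f,\dot f,\ddot f,\dot\rho$ vanish almost everywhere. This proves \eqref{id1}.

To get \eqref{id2}, expand the square and use
\[
-2\int af\ddot f\,dt=\int(2a\dot f^2-\ddot af^2)\,dt,\qquad -2\int af\dot f\,dt=\int\dot af^2dt .
\]
The first of these formulas also gives \eqref{id3}, since $X^2/\rho^2\ge-2X-\rho^2=-2f\ddot f+3\dot f^2+cf^2$. Subtracting
\[
\int a(2\dot f+mf)^2dt=\int\big[4a\dot f^2+(m^2a-2m\dot a)f^2\big]dt
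\]
from \eqref{id3} gives $J_c\ge E_c$.
\end{proof}

If $V>0$, put $\beta=\dot a/a=rV'/V+N-4$ and $g=\sqrt a\,f$. One more integration by parts gives
\begin{equation}\label{Eg}
E_c(f)=\int\Big[\Big(\dot g+\frac\beta2g\Big)^2+\big(c-(\beta-m)^2\big)g^2\Big]dt .
\end{equation}

For higher orders we use the Mellin diagonalization of the polyharmonic energy, as in \cite{Yaf}. Below, $\widehat h$ is the unitary Fourier transform of $h$.

\begin{lemma}\label{LM}
Let $n\ge2$ and $b=\frac N2-n$, and put
\[
M_k(s)=\prod_{j=0}^{n-1}\big(s+(b+k+2j)^2\big),\qquad \Pi(s)=\prod_{j=1}^{n-1}\big(s+(b+2j)^2\big).
\]
If $u=e^{-bt}h(t)Y(\sigma)$, with $h\in C_0^\infty(I)$ and $Y$ of degree $k$, then $\int|\nabla^nu|^2dx=\int_\R M_k(\xi^2)|\widehat h|^2d\xi$. If $u=f(t)\in\D$ and $\dot f=e^{-bt}\gamma$, then $\int|\nabla^nu|^2dx=\int_\R\Pi(\xi^2)|\widehat\gamma|^2d\xi$.
\end{lemma}

\begin{proof}
We have $-\Delta(r^zY)=(k-z)(z+m+k)r^{z-2}Y$. Iterating with $z=-b+i\xi$ and using $m-b=b+2n-2$, we get $(-\Delta)^n(r^zY)=M_k(\xi^2)r^{z-2n}Y$. The first formula follows from $\int|\nabla^nu|^2dx=\int u(-\Delta)^nu\,dx$ and Plancherel's theorem. This argument also works for $n=1$.

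For the second formula, note that $\int|\nabla^nu|^2dx=\sum_i\int|\nabla^{n-1}\partial_iu|^2dx$ and $\partial_iu=e^{-(b+1)t}\gamma(t)\sigma_i$. Apply the first formula with order $n-1$ and $k=1$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{T1}]
For $u\in\D$, let $\rho(t)=r\big(\int_{\Sp}|\nabla u(r\sigma)|^2d\sigma\big)^{1/2}$. This is the norm of a smooth $L^2$-valued function with compact support in $I$. Hence $\rho$ is Lipschitz and $\rho^2$ is smooth. Moreover,
\[
\int_{B_R}W|\nabla u|^2dx=\int w\rho^2dt,\qquad\int_{B_R}V|\Delta u^\#|^2dx=q(\rho).
\]
Lemma \ref{LD} therefore gives
\[
\int_{B_R}V|\Delta u^\#|^2dx=\sup_{W\text{ admissible}}\int_{B_R}W|\nabla u|^2dx,
\]
which proves the first assertion.

For $u=fY$ of degree $k\ge1$ we have $\rho^2=\dot f^2+c_kf^2$. If $\kappa(V)=1$, then \eqref{PS} and \eqref{id1} give $J_{c_k}(f)\ge0$, which is \eqref{Crit}.

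Conversely, assume \eqref{Crit}, and let $W$ be admissible. By \eqref{id1} and \eqref{adm},
\[
\int a(\ddot f+m\dot f-c_kf)^2dt\ge q(\rho)\ge\int w(\dot f^2+c_kf^2)\,dt .
\]
So \eqref{HR} holds for every component of degree $k\ge1$. It holds for the radial component by admissibility. Summing over the components gives $\kappa(V)=1$.

The last assertion follows from $J_c\ge E_c$ and \eqref{Eg}, because $\beta-m=rV'/V-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A direct computation gives
\[
\ddot a-2m\dot a+(m^2-c_1)a=r^{N-2}H_V .
\]
Thus (2) means that $E_{c_1}\ge0$. In that case $E_{c_k}\ge0$ for all $k\ge1$, and \eqref{id2} and \eqref{adm} yield
\begin{equation}\label{two}
\int a(\ddot f+m\dot f-c_kf)^2dt\ge\int w_1\dot f^2dt+c_k\int w_2f^2dt .
\end{equation}
Summing over the components, including the radial one, proves (1).

Conversely, (1) implies \eqref{two} for $k=1$. Take the suprema over $W_1$ and $W_2$ separately. By Lemma \ref{LD}, the right side becomes $q(\dot f)+c_1q(f)$, and \eqref{id2} gives $E_{c_1}(f)\ge0$.

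The choice $W_1=W_2$ in (1) gives $\kappa(V)=1$. The statement on Bessel pairs is the classical fact recalled in Section 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $a=e^{2bt}$ and $m-b=\frac{N-\alpha}2$. Put
\[
A_k=(b+k)^2,\qquad B_k=(m-b+k)^2,\qquad C=(m-b)^2,\qquad D_k=b^2+c_k .
\]
Expanding, we find
\begin{equation}\label{ABCD}
A_k+B_k-C-D_k=c_k,\qquad A_kB_k-CD_k=c_k\big(D_k-(\alpha-2)^2\big).
\end{equation}
Let $f=e^{-bt}h$ and $s=\xi^2$. By Plancherel's theorem,
\begin{align}
\int a(\ddot f+m\dot f-c_kf)^2dt&=\int_\R(s+A_k)(s+B_k)|\widehat h|^2d\xi,\label{P1}\\
\int a(\dot f^2+c_kf^2)\,dt&=\int_\R(s+D_k)|\widehat h|^2d\xi,\label{P2}\\
q(f)&=\int_\R(s+C)|\widehat h|^2d\xi .\label{P3}
\end{align}
If $W$ is admissible, we apply \eqref{adm} to $\dot f$ and to $f$, and obtain
\[
\int w(\dot f^2+c_kf^2)\,dt\le q(\dot f)+c_kq(f)=\int_\R(s+C)(s+D_k)|\widehat h|^2d\xi .
\]
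Let $\kappa_0$ be the right side of \eqref{kalpha}. For $k\ge1$, the polynomial
\[
(s+A_k)(s+B_k)-\kappa_0(s+C)(s+D_k)
\]
has nonnegative coefficients, by \eqref{ABCD} and the definition of $\kappa_0$. Summing over the components gives $\kappa(r^\alpha)\ge\kappa_0$.

For the reverse inequality we may assume $C>0$. By \eqref{P3}, $W=Cr^{\alpha-2}$ is admissible. Take $h(t)=\chi(t/L)$ with $0\ne\chi\in C_0^\infty(-2,-1)$. This function is supported in $I$ for large $L$. As $L\to\infty$, the ratio of \eqref{P1} to \eqref{P2} tends to $A_kB_k/D_k$. Hence $\kappa(r^\alpha)\le A_kB_k/(CD_k)$ for each $k\ge1$.

By \eqref{ABCD}, $\kappa_0=1$ if and only if $D_1\ge(\alpha-2)^2$. This is equivalent to $\alpha_-\le\alpha\le\alpha_+$, because
\begin{equation}\label{quad}
\frac{(N+\alpha-4)^2}{4}+N-1-(\alpha-2)^2=\frac34(\alpha-\alpha_-)(\alpha_+-\alpha).
\end{equation}
For $\alpha=0$ and $N\le4$, the minimum in \eqref{kalpha} is attained at $k=1$ and has the stated values.
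\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(1) By \eqref{Eg} and \eqref{quad},
\[
E_{c_1}(f)=\int\Big[\dot g^2+\Big(\frac34(\theta-\alpha_-)(\alpha_+-\theta)-\frac12r\theta'\Big)g^2\Big]dt .
\]
This is nonnegative if $\alpha_-\le\theta\le\alpha_+$, and then Theorem \ref{T2} applies.

Conversely, let $\kappa(V)=1$, and let $\alpha$ be the limit of $\theta$ at $0$ or at $\infty$. As $T$ tends to the corresponding end of $\R$, we have $a(t+T)/a(T)\to e^{(N+\alpha-4)t}$ locally uniformly. Applying \eqref{Crit} to $f(\cdot-T)$ and passing to the limit, we obtain \eqref{Crit} for the weight $r^\alpha$. By Theorems \ref{T1} and \ref{T3}, $\alpha\in[\alpha_-,\alpha_+]$. The monotone function $\theta$ lies between its two limits, which proves the claim.

(2) Let $a_0=e^{2bt}$, $f=e^{-bt}h$ and $c=c_k\ge N-1$. We use $a_0\le a\le Ka_0$, and we apply \eqref{id3} with the weight $a_0$. This gives
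\begin{align*}
\int a\frac{X^2}{\rho^2}\,dt&\ge\int a_0\big[5\dot f^2+(c-4b^2)f^2\big]dt=\int\big[5\dot h^2+(b^2+c)h^2\big]dt,\\
\int a(2\dot f+mf)^2dt&\le K\int\big[4\dot h^2+(\alpha-2)^2h^2\big]dt .
\end{align*}
By the choice of $K$, \eqref{Crit} holds.
\end{proof}

\begin{remark}\label{Rosc}
Let $N\ge5$ and $V_j=1+\frac1{16}\sin^2(j\log r)$. Then $\kappa(V_j)=1$ by Corollary \ref{C1}. Fix $g\ne0$ in \eqref{Eg}. The term $-\frac34\int\beta^2g^2dt$ is of exact order $j^2$, and the other terms are $O(j)$. So $E_{c_1}$ takes negative values for large $j$. The conditions of Theorem \ref{T2} are therefore strictly stronger than $\kappa(V)=1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T4}]
We use the notation of Lemma \ref{LM}, and take $s>0$ unless stated otherwise.

\emph{Step 1: reduction to an algebraic inequality.} By Lemma \ref{LM}, the radial hypothesis says that
\[
\int we^{-2bt}\gamma^2dt\le\int_\R\Pi(\xi^2)|\widehat\gamma|^2d\xi\quad\text{for all }\gamma\in C_0^\infty(I).
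\]
Let $u=e^{-bt}hY$ have degree $k\ge1$. We apply the hypothesis to $\gamma=\dot h-bh$ and to $\gamma=h$, and get
\[
\int_{B_R}W|\nabla u|^2dx\le\int_\R\Pi(\xi^2)(\xi^2+b^2+c_k)|\widehat h|^2d\xi .
\]
Define
\[
\Gamma_k(s)=\frac{M_k(s)}{\Pi(s)(s+b^2+c_k)} .
\]
Then $\Gamma_0=1$, and $\kappa_{n,N}\ge\inf_{k\ge0,\,s>0}\Gamma_k(s)$. We have
\[
\frac{M_{k+2}(s)}{M_k(s)}=1+\frac{2n(N+2k)}{s+(b+k)^2},\qquad
\frac{s+b^2+c_{k+2}}{s+b^2+c_k}=1+\frac{2(N+2k)}{s+b^2+c_k}.
\]
Since $(b+k)^2\le2(b^2+k^2)\le n(b^2+c_k)$, it follows that $\Gamma_{k+2}\ge\Gamma_k$. Hence
\begin{equation}\label{low}
\kappa_{n,N}\ge\min\Big\{1,\inf_{s>0}\Gamma_1(s)\Big\}.
\end{equation}

Now suppose that $\Pi(0)>0$. Since $\Pi(s)\ge\Pi(0)$, the potential $W=\Pi(0)r^{2-2n}$ satisfies the radial hypothesis. Testing with $k=1$ and $h=\chi(t/L)$, as in the proof of Theorem \ref{T3}, gives
\begin{equation}\label{up}
\kappa_{n,N}\le\Gamma_1(0).
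\end{equation}
In case (2), $b$ is a negative odd integer and $-b\le n-1$. Then $\Pi(0)>0$ and $M_1(0)=0$, so $\kappa_{n,N}=0$.

\emph{Step 2: varying the order with $b$ fixed.} For $l\ge1$, put
\[
S_l(s)=\big(s+(b+1)^2\big)\prod_{j=1}^{l-1}\frac{s+(b+2j+1)^2}{s+(b+2j)^2},\qquad\delta_l=b^2+2b+2l-1 .
\]
Then $\Gamma_1=S_n/(s+\delta_n)$, $S_1=s+\delta_1$ and $\delta_{l+1}=\delta_l+2$. With $y=b+2l$,
\begin{equation}\label{dl}
d_l(s):=S_{l+1}(s)-S_l(s)=\frac{2y+1}{s+y^2}\,S_l(s)=(2y+1)\prod_{j=1}^{l}\frac{s+(b+2j-1)^2}{s+(b+2j)^2}.
\end{equation}

\emph{Step 3: case (1).} Here $b\in\{0,-\frac12\}$. Each factor in the last product in \eqref{dl} increases with $s$. Therefore $S_n(s)\ge s+S_n(0)$.

We claim that $S_l(0)\le(b+1)(b+2l-1)$, with strict inequality for $l\ge2$. For $l=1$ this is an equality. The induction step follows from $S_{l+1}(0)=S_l(0)(y+1)^2/y^2$ and $(y-1)(y+1)<y^2$. Since
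\[
\delta_n-(b+1)(b+2n-1)=-2b(n-1)\ge0,
\]
we get $0<S_n(0)<\delta_n$. Consequently
\[
\Gamma_1(s)\ge\frac{s+S_n(0)}{s+\delta_n}\ge\frac{S_n(0)}{\delta_n}=\Gamma_1(0)\in(0,1).
\]
Together with \eqref{low} and \eqref{up}, this proves (1).

\emph{Step 4: a sufficient condition for $\Gamma_1\ge1$.} If $y=b+2l>0$, then
\[
\frac{d_{l+1}}{d_l}=\frac{2y+5}{2y+1}\cdot\frac{s+(y+1)^2}{s+(y+2)^2}\ge\frac{(2y+5)(y+1)^2}{(2y+1)(y+2)^2}>1,
\]
because the last numerator exceeds its denominator by $1$. Suppose that for some $l\le n$,
\begin{equation}\label{start}
y=b+2l\ge\tfrac12,\qquad(2y+1)\delta_l\ge2y^2,\qquad S_l(s)\ge s+\delta_l\ \text{ for all }s>0 .
\end{equation}
Then $d_l\ge2$ by \eqref{dl}, and so $d_j\ge2$ for all $j\ge l$. Thus $S_n\ge s+\delta_n$, and \eqref{low} gives $\kappa_{n,N}=1$.

\emph{Step 5: case (3).} We verify \eqref{start} in the three remaining situations.

(i) Let $b\ge\frac12$, and take $l=1$. Then $S_1=s+\delta_1$, $y\ge\frac52$ and $\delta_1=(y-1)^2$. Also
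\begin{equation}\label{cubic}
(2y+1)(y-1)^2-2y^2=y^2(2y-5)+1>0 .
\end{equation}

(ii) Let $b=-\nu$ with $\nu\in\{\frac32,\frac52,\dots\}$, and take $l=\nu+\frac12\le n$. The numbers $b+2j+1$, $0\le j<l$, are the negatives of the numbers $b+2j$, $0\le j<l$. Hence $S_l=s+\nu^2=s+\delta_l$. Again $y=\nu+1\ge\frac52$ and $\delta_l=(y-1)^2$, so \eqref{cubic} applies.

(iii) Let $b=-\nu$ with $\nu\in\{2,4,\dots\}$, and take $l=\nu+1\le n$. Then $y=\nu+2$ and $\delta_l=\nu^2+1$, and
\[
(2y+1)\delta_l-2y^2=2\nu^3+3\nu^2-6\nu-3>0 .
\]
It remains to show that $S_l\ge s+\nu^2+1$. Pairing opposite numbers in the product, we can write
\[
\frac{S_l}{s+\nu^2}=\frac{s+(\nu+1)^2}{s+\nu^2+\nu+\frac12}\,Q_\nu,\qquad
Q_\nu=\frac{s+\nu^2+\nu+\frac12}{s}\prod_{i=1}^{\nu/2}\Big(\frac{s+(2i-1)^2}{s+4i^2}\Big)^2 .
\]
With $z=\nu+\frac32$ and $\tau=s+z^2+\frac14$,
\[
\frac{Q_{\nu+2}}{Q_\nu}=\frac{(\tau-z)^2(\tau+1+2z)}{(\tau+z)^2(\tau+1-2z)}<1,
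\]
because the denominator exceeds the numerator by $4z(\tau-z^2)>0$. Wallis' formula and the product expansions of $\cosh$ and $\sinh$ show that $Q_\nu\to\coth^2(\pi\sqrt s/2)>1$ as $\nu\to\infty$. Hence $Q_\nu>1$ for every even $\nu$, and
\[
\frac{S_l}{s+\nu^2}>1+\frac{\nu+\frac12}{s+\nu^2+\nu+\frac12}\ge1+\frac1{s+\nu^2}.
\]
The last inequality is equivalent to $(\nu-\frac12)(s+\nu^2)\ge\nu+\frac12$, which holds for $\nu\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pclass}]
(1) The hypothesis says that $a$ and $\max\{-w,0\}$ are bounded near $-\infty$, or near $+\infty$. In the first case choose $\eta\in C_0^\infty(-2,-1)$, and in the second $\eta\in C_0^\infty(1,2)$, with $\int_\R\eta\,dt=1$. Given $g\in C_0^\infty(I)$, put
\[
g_L=g-\frac1L\,\eta(t/L)\int g\,dt .
\]
For large $L$, the two terms have disjoint supports in $I$, and $\int g_L\,dt=0$. Therefore
\[
0\le q(g_L)-\int wg_L^2\,dt\le q(g)-\int wg^2dt+O(1/L).
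\]
Letting $L\to\infty$ gives \eqref{adm}.

(2) Let $b=\frac{N-4}2$. Take an interval $T=(t_0,t_0+2\pi/\omega)$ with closure in $I$, where $\omega$ will be large. For $0\ne h\in H_0^2(T)$, let
\[
\Lambda_k(h)=\frac{\int_T\big[\ddot h^2+(A_k+B_k)\dot h^2+A_kB_kh^2\big]dt}{\int_T\big[\dot h^2+D_kh^2\big]dt},
\]
with the constants from the proof of Theorem \ref{T3} for $\alpha=0$. By \eqref{P1} and \eqref{P2}, this is the ratio of $\int|\Delta u|^2dx$ to $\int|x|^{-2}|\nabla u|^2dx$ for $u=e^{-bt}hY$.

Wirtinger's inequality gives $\int\ddot h^2dt\ge\omega^2\int\dot h^2dt$, and Poincar\'e's inequality gives $\int h^2dt\le4\omega^{-2}\int\dot h^2dt$. Hence
\[
\inf_h\Lambda_0(h)\ge\frac{\omega^2}{1+4b^2\omega^{-2}} .
\]
On the other hand, for $h_*=1-\cos\omega(t-t_0)$ and $k=\lfloor\omega/\sqrt6\rfloor$,
\[
\frac{\Lambda_k(h_*)}{\omega^2}\longrightarrow\frac{1+\frac26+\frac3{36}}{1+\frac36}=\frac{17}{18}\qquad(\omega\to\infty).
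\]
We may therefore fix $\omega$, $k$ and $\Lambda$ with $\Lambda_k(h_*)<\Lambda<\inf_h\Lambda_0(h)$.

Choose a smooth $\Theta\ge0$ on $\R$ that vanishes exactly on $\overline T$ and satisfies $\Theta\ge e^{(2|b|+1)|t|}$ for large $|t|$. Set
\[
W_j(r)=r^{-2}\big(\Lambda-j\,\Theta(\log r)\big).
\]
Approximating $h_*$ by functions in $C_0^\infty(T)$, we see that \eqref{HR} with $W=W_j$ fails on $C_0^\infty(B_R\setminus\{0\})$ for every $j$.

Suppose that, for every $j$, it also fails for some radial function $f_j(t)$ in this space. Write $\dot f_j=e^{-bt}\gamma_j$, and normalize $\|\gamma_j\|_{L^2}=1$. By \eqref{P3},
\[
\int_\R\Big[\dot\gamma_j^2+\frac{N^2}4\gamma_j^2+j\Theta\gamma_j^2\Big]dt<\Lambda,\qquad\int_\R e^{-bt}\gamma_j\,dt=0 .
\]
A subsequence converges weakly in $H^1(\R)$ and locally uniformly to some $\gamma$ that vanishes outside $T$. The growth of $\Theta$ and the Cauchy-Schwarz inequality control the tails. So the convergence also holds in $L^2(\R)$ and in $L^1(\R,e^{-bt}dt)$. Thus
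\[
\|\gamma\|_{L^2}=1,\qquad\int_T e^{-bt}\gamma\,dt=0,\qquad\int_T\Big[\dot\gamma^2+\frac{N^2}4\gamma^2\Big]dt\le\Lambda .
\]
Then $h(t)=e^{bt}\int_{t_0}^te^{-b\tau}\gamma(\tau)\,d\tau$ is a nonzero element of $H_0^2(T)$ with $\Lambda_0(h)\le\Lambda$. This contradicts the choice of $\Lambda$. Hence some $W_j$ has the required properties.
\end{proof}

\end{document}
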